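\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the central limit theorem in the $\beta$-model
under a sharp growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{YX} proved that the maximum likelihood estimator in the
$\beta$-model on $t$ vertices is asymptotically normal when the largest
absolute parameter $L_t$ is $o\{\log(\log t)\}$. By maximizing the
likelihood over a cube centred at an explicit approximation, we obtain
existence, consistency and asymptotic normality from one short argument.
It needs no earlier consistency theorem and no matrix inverse, and it
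applies whenever $e^{L_t}=o(t^{1/4})$. An example shows that this
condition cannot be weakened to $e^{L_t}=O(t^{1/4})$.
\end{abstract}

\section{Introduction}

In the $\beta$-model, each of $t$ vertices carries a real parameter
$\beta_i$, and the pairs $\{i,j\}$ are joined independently with
probabilities
\[
p_{i,j}=\psi(\beta_i+\beta_j),\qquad \psi(s)=\frac{e^s}{1+e^s}.
\]
The model is an undirected relative of that of \citet{HL}. Because every
new vertex brings a new parameter, fixed-dimensional likelihood theory
does not apply as $t\to\infty$. \citet{CDS} showed that the maximum
likelihood estimator is nevertheless uniformly consistent, and \citet{YX}
showed that it is asymptotically normal, as \citet{SY} had done for the
Bradley--Terry model. For sparse networks, normal limits have since been
obtained for a penalized estimator by \citet{Shao} and for a
cycle-counting estimator by \citet{Feng}.

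The proofs of normality that we know for the maximum likelihood estimator
have two stages. The first establishes uniform consistency, by a
fixed-point iteration together with Erd\H{o}s--Gallai inequalities
\citep{CDS}, by the Newton--Kantorovich theorem \citep{YLXYZ}, or, for
bounded parameters, by a leave-one-out analysis \citep{NB}. The second
linearizes the likelihood equations and solves them, for which \citet{YX}
need an entrywise approximation to the inverse information matrix.

The argument closest to ours is that of \citet{GSZ}, for the
Bradley--Terry model with bounded parameters on a sparse comparison graph.
They avoid the inverse by subtracting the expected leading term from the
estimator and bounding the remainder, first in Euclidean norm and then
coordinatewise. We take this plan from them. Their proof starts from
known consistency results and, to cope with sparsity, uses a
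leave-two-out analysis. \citet{HLX} use a related centring, at a full
Newton step, to prove consistency in the same model.

In this note we subtract the leading term before knowing that the
estimator exists, and the first stage becomes unnecessary. At the
maximizer of the likelihood over a cube, each vertex supplies one
inequality. The sum of these inequalities gives existence and consistency,
and the $i$th one then gives the expansion of the $i$th coordinate. From
probability we need only second and fourth moments and Lindeberg's
theorem.

\section{Main results}

Let $t\ge3$, and let $d=(d_1,\ldots,d_t)^T$ be the degree sequence of a
graph drawn from the model with parameter
$\beta=(\beta_1,\ldots,\beta_t)^T$, which may vary with $t$. The
loglikelihood at $b\in\mathbb R^t$ is
\[
\ell(b)=\sum_i b_id_i-\sum_{i<j}\log(1+e^{b_i+b_j}),
\]
and the likelihood equations are
\begin{equation}\label{mle}
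d_i=\sum_{j\ne i}\psi(\hat\beta_i+\hat\beta_j)\qquad(i=1,\ldots,t).
\end{equation}
Conditions for a solution to exist are studied by \citet{RPF} and
\citet{VW}; we shall not need them. When there is no solution,
$\hat\beta$ may be defined arbitrarily. Put
\[
L_t=\max_i|\beta_i|,\qquad
v_{i,j}=\psi'(\beta_i+\beta_j)\quad(i\ne j),\qquad
v_{i,i}=\sum_{j\ne i}v_{i,j}=\operatorname{var}(d_i).
\]
The main theorem of \citet{YX} is as follows.

\begin{theorem}\label{old}
Let $L_t=o\{\log(\log t)\}$. For each fixed $r\ge1$,
\begin{equation}\label{clt}
\bigl(v_{1,1}^{1/2}(\hat\beta_1-\beta_1),\ldots,
v_{r,r}^{1/2}(\hat\beta_r-\beta_r)\bigr)^T\longrightarrow N(0,I_r)
\end{equation}
in distribution as $t\to\infty$.
\end{theorem}

We compare $\hat\beta$ with $\beta+z$, where
\[
z_i=\frac{d_i-E(d_i)}{v_{i,i}}\qquad(i=1,\ldots,t).
\]
Write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the
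maximum norm. The next theorem contains Theorem~\ref{old}. Its proof
consists of a deterministic bound, in Appendix~1, and a moment
calculation, in Appendix~2.

\begin{theorem}\label{main}
Suppose that $\varepsilon_t=e^{2L_t}t^{-1/2}\to0$, that is,
$e^{L_t}=o(t^{1/4})$.

{\rm(a)} The probability that \eqref{mle} has exactly one solution tends
to one. Moreover, $\|\hat\beta-\beta-z\|=O_p(\varepsilon_t)$ and
$\|\hat\beta-\beta\|_\infty=o_p(1)$.

{\rm(b)} For each fixed $i$,
\[
v_{i,i}^{1/2}(\hat\beta_i-\beta_i)
=v_{i,i}^{-1/2}\{d_i-E(d_i)\}+O_p(\varepsilon_t),
\]
and \eqref{clt} holds for each fixed $r\ge1$.
\end{theorem}

\begin{remark}
The role of the centre $\beta+z$ is easiest to see when $L_t$ is bounded.
The curvature of $\ell$ is then of order $t$. The score at $\beta$ also
has Euclidean norm of order $t$, so concavity locates $\hat\beta$ at best
to within a constant distance of $\beta$. At $\beta+z$ the leading part of
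the score cancels, and the norm is only $O_p(t^{1/2})$. The same concavity
argument now locates $\hat\beta$ to within $O_p(t^{-1/2})$.
\end{remark}

\section{A boundary example}

The condition of Theorem~\ref{main} cannot be replaced by
$e^{L_t}=O(t^{1/4})$. Consider a sparse graph with a single hub, which is
joined to every other vertex with probability $1/2$.

\begin{theorem}\label{sharp}
Let $\beta_1=L_t$ and $\beta_2=\cdots=\beta_t=-L_t$, where
$\varepsilon_t\to c\in(0,\infty)$. Then $\hat\beta$ exists with
probability tending to one and $\|\hat\beta-\beta\|_\infty=o_p(1)$, but
$v_{1,1}^{1/2}(\hat\beta_1-\beta_1)\to N(c/4,1)$ in distribution.
\end{theorem}

The proof, in Appendix~3, is not needed for Theorem~\ref{main}. It shows
that the other parameters are underestimated by about $ct^{-1/2}/2$ on
average. This is negligible beside their own standard errors, which are
of order $t^{-1/4}$. The hub's estimate must compensate for it, however,
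and the hub's standard error is only about $2t^{-1/2}$. The example
concerns conditions on $L_t$ alone; particular configurations of the
parameters may satisfy \eqref{clt} with larger $L_t$.

\section*{Appendix 1}

Let $\lambda=(t-2)\min_{i\ne j}v_{i,j}$. Since
$e^{-|s|}/4\le\psi'(s)\le1/4$,
\begin{equation}\label{lam}
(t-2)e^{-2L_t}/4\le\lambda\le v_{i,i}\le t/4.
\end{equation}
The identity $\sum_{i<j}(a_i+a_j)^2=(t-2)\|a\|^2+(\sum_ia_i)^2$ gives the
familiar bound
\begin{equation}\label{Q}
Q(a):=\sum_{i<j}v_{i,j}(a_i+a_j)^2\ge\lambda\|a\|^2
\qquad(a\in\mathbb R^t).
\end{equation}
It also shows that $\ell$ is strictly concave, since the Hessian of
$-\ell$ at $b$ has quadratic form $\sum_{i<j}\psi'(b_i+b_j)(a_i+a_j)^2$.
Define $u_i=\sum_{j\ne i}v_{i,j}z_j$ and
\[
\delta=\frac{\|u\|}{\lambda}
+\Bigl(\frac1\lambda\sum_iv_{i,i}z_i^4\Bigr)^{1/2},\qquad
\rho_i=v_{i,i}^{-1/2}\Bigl\{|u_i|+\sum_{j\ne i}v_{i,j}(z_i^2+z_j^2)\Bigr\}.
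\]

Let $y$ maximize $\ell(\beta+z+y)$ over the cube $[-1,1]^t$. If $y$ is an
interior point, then $\beta+z+y$ is the unique solution of \eqref{mle}.
Localizing a maximum by concavity is classical; see, for example,
\citet{Portnoy}. We control the Taylor remainder through
$|\psi''|\le\psi'$, as in \citet{Bach}.

\begin{proposition}\label{det}
There is an absolute constant $C\ge1$ such that, whenever
$\|z\|_\infty\le1$,
\[
\|y\|\le C\delta,\qquad
v_{i,i}^{1/2}|y_i|\le C(\rho_i+\delta)\quad(i=1,\ldots,t).
\]
\end{proposition}

\begin{proof}
Since $|\psi''|=\psi'|1-2\psi|\le\psi'$, shifting the argument of $\psi'$
by $s$ changes its value by a factor between $e^{-|s|}$ and $e^{|s|}$.
Apply Taylor's theorem to the increment $z_i+z_j$, and then the mean value
theorem to the increment $y_i+y_j$:
\[
\psi(\beta_i+\beta_j+z_i+z_j+y_i+y_j)
=p_{i,j}+v_{i,j}(z_i+z_j)+h_{i,j}+w_{i,j}(y_i+y_j),
\]
where $h_{i,j}$ and $w_{i,j}$ are symmetric in $i,j$ and satisfy
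\[
|h_{i,j}|\le e^2v_{i,j}(z_i^2+z_j^2),\qquad
e^{-4}v_{i,j}\le w_{i,j}\le e^4v_{i,j}.
\]
Summing the left-hand side over $j\ne i$ and subtracting $d_i$ gives
$-\partial_i\ell(\beta+z+y)$. On the right,
$\sum_{j\ne i}p_{i,j}+v_{i,i}z_i-d_i=0$ by the choice of $z_i$. Moving
$y_i$ towards zero keeps $y$ in the cube, so
$y_i\,\partial_i\ell(\beta+z+y)\ge0$. Therefore
\begin{equation}\label{key}
y_i\sum_{j\ne i}w_{i,j}(y_i+y_j)
\le-y_i\Bigl(u_i+\sum_{j\ne i}h_{i,j}\Bigr)\qquad(i=1,\ldots,t).
\end{equation}

First add these inequalities. By the Cauchy--Schwarz inequality and
\eqref{Q},
\begin{align*}
e^{-4}Q(y)
&\le\|u\|\,\|y\|+e^2\sum_{i<j}v_{i,j}(z_i^2+z_j^2)\,|y_i+y_j|\\
&\le\Bigl\{\lambda^{-1/2}\|u\|
+e^2\Bigl(2\sum_iv_{i,i}z_i^4\Bigr)^{1/2}\Bigr\}Q(y)^{1/2}
\le e^3\delta\,\{\lambda Q(y)\}^{1/2}.
\end{align*}
Thus $\|y\|\le\{Q(y)/\lambda\}^{1/2}\le e^7\delta$.

Now take the $i$th inequality alone. We may assume that $y_i\ne0$ and
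divide by $|y_i|$. As $\sum_{j\ne i}v_{i,j}^2\le v_{i,i}$,
\[
e^{-4}v_{i,i}|y_i|
\le|u_i|+\sum_{j\ne i}|h_{i,j}|+e^4\sum_{j\ne i}v_{i,j}|y_j|
\le v_{i,i}^{1/2}\bigl(e^2\rho_i+e^4\|y\|\bigr).
\]
Both assertions follow, with $C=e^{15}$.
\end{proof}

\section*{Appendix 2}

Write $\xi_{i,j}$ for the indicator of the edge $\{i,j\}$ minus $p_{i,j}$.
For $i<j$ these variables are independent, with mean zero, variance
$v_{i,j}$ and absolute value at most one. For $a\in\mathbb R^t$,
\begin{equation}\label{lin}
a^T\{d-E(d)\}=\sum_{i<j}(a_i+a_j)\xi_{i,j},\qquad
\operatorname{var}(a^Td)=Q(a)\le2\sum_jv_{j,j}a_j^2.
\end{equation}

\begin{lemma}\label{mom}
If $\lambda\ge1$, then $E(\delta)\le3t^{1/2}/\lambda$ and
$E(\rho_i)\le2t^{1/2}/\lambda$ for every $i$.
\end{lemma}

\begin{proof}
We have $E(z_i^2)=1/v_{i,i}\le1/\lambda$. Expanding the fourth power of
$\sum_{j\ne i}\xi_{i,j}$ gives
\begin{equation}\label{four}
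E[\{d_i-E(d_i)\}^4]\le v_{i,i}+3v_{i,i}^2\le4v_{i,i}^2,
\end{equation}
so $E(v_{i,i}z_i^4)\le4/\lambda$. By \eqref{lin},
\[
E(u_i^2)\le2\sum_{j\ne i}\frac{v_{i,j}^2}{v_{j,j}}
\le\sum_{j\ne i}\frac{v_{i,j}}{v_{j,j}}.
\]
The last expression is at most $v_{i,i}/\lambda$, and its sum over $i$
equals $t$. Jensen's inequality and \eqref{lam} now yield
$E(\delta)\le t^{1/2}/\lambda+2t^{1/2}/\lambda$ and
$E(\rho_i)\le\lambda^{-1/2}+2v_{i,i}^{1/2}/\lambda\le2t^{1/2}/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{lam}, $t^{1/2}/\lambda=O(\varepsilon_t)$. Hence
$\lambda\to\infty$, and by Lemma~\ref{mom} both $\delta$ and $\rho_i$ are
$O_p(\varepsilon_t)$. In particular $C\delta<1$ with probability tending
to one. On this event $\|z\|_\infty^2\le\delta<1$, because
$v_{i,i}\ge\lambda$, and Proposition~\ref{det} gives
$\|y\|\le C\delta<1$. So $y$ is interior, $\hat\beta=\beta+z+y$, and
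$\|\hat\beta-\beta\|_\infty\le\delta^{1/2}+C\delta$. This proves (a). The
second bound of Proposition~\ref{det} gives the expansion in (b).

It remains, as in \citet{YX}, to note that the standardized degrees are
jointly asymptotically normal. Fix a unit vector $\alpha\in\mathbb R^r$.
In \eqref{lin} take $a_i=\alpha_iv_{i,i}^{-1/2}$ for $i\le r$ and $a_i=0$
otherwise. The independent summands are bounded by $2\lambda^{-1/2}\to0$,
and their total variance is
$1+2\sum_{i<j\le r}v_{i,j}a_ia_j=1+O(1/\lambda)$. By Lindeberg's theorem
their sum converges in distribution to $N(0,1)$, and \eqref{clt} follows
by the Cram\'er--Wold device.
\end{proof}

\section*{Appendix 3}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $n=t-1$ and $q=\psi'(-2L_t)\sim c^{-1}t^{-1/2}$. Then $v_{1,1}=n/4$,
and the other $v_{j,j}$ share the value
$v=(t-2)q+1/4\sim\lambda\sim t^{1/2}/c$. For $0<\eta\le1$, Bernstein's
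inequality gives
\[
\operatorname{pr}(\|z\|_\infty>\eta)\le2t\exp(-\eta^2\lambda/3)\to0.
\]
Lemma~\ref{mom} gives $\delta=O_p(1)$, and
$\rho_i\le3v_{i,i}^{1/2}\|z\|_\infty$ when $\|z\|_\infty\le1$. By
Proposition~\ref{det}, $\|y\|=O_p(1)$ and, with probability tending to
one,
\[
\|y\|_\infty\le C(3\|z\|_\infty+\lambda^{-1/2}\delta)=o_p(1).
\]
Thus $\hat\beta$ exists with probability tending to one, and
$x=\hat\beta-\beta=z+y$ satisfies $\|x\|_\infty=o_p(1)$. We find in turn
the limiting behaviour of $S=\sum_{j\ge2}x_j^2$, of $T=\sum_{j\ge2}x_j$
and of $x_1$.

For $j\ne k$, the variables $\{d_j-E(d_j)\}^2$ and $\{d_k-E(d_k)\}^2$ are
independent given $\xi_{j,k}$, and each has conditional mean
$\xi_{j,k}^2$ plus a constant. Their covariance is therefore at most one.
With \eqref{four}, this shows that $v^2\sum_{j\ge2}z_j^2$ has mean $nv$
and variance at most $4nv^2+n^2=o(n^2v^2)$. Hence
$\sum_{j\ge2}z_j^2=\{1+o_p(1)\}n/v$. Since $\|y\|=O_p(1)$, the triangle
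inequality gives $t^{-1/2}S\to c$ in probability.

Let $D=(\sum_{j\ge2}d_j-d_1)/2$, the number of edges that avoid the hub.
By \eqref{mle} and Taylor's theorem,
\begin{align*}
D-E(D)&=\sum_{2\le j<k}\{\psi(-2L_t+x_j+x_k)-\psi(-2L_t)\}\\
&=q(n-1)T+\tfrac12q\{1+o_p(1)\}\{(n-2)S+T^2\},
\end{align*}
because $\psi''=\psi'(1-2\psi)$ equals $q\{1+o_p(1)\}$ uniformly within
distance $2\|x\|_\infty$ of $-2L_t$. Here
$\operatorname{var}(D)\le n^2q$ and $|T|/n\le\|x\|_\infty=o_p(1)$.
Division by $q(n-1)$ gives
\[
\{1+o_p(1)\}T+\tfrac12\{1+o_p(1)\}S=O_p(q^{-1/2})=O_p(t^{1/4}),
\]
so $t^{-1/2}T\to-c/2$ in probability.

Finally, $\psi(s)=1/2+s/4+O(|s|^3)$, so the first equation of \eqref{mle}
reads
\[
d_1-E(d_1)=\frac{nx_1+T}{4}+O\bigl(n|x_1|^3+\|x\|_\infty S\bigr)
=\{1+o_p(1)\}v_{1,1}x_1-\frac{c}{8}t^{1/2}+o_p(t^{1/2}).
\]
Divide by $v_{1,1}^{1/2}=n^{1/2}/2$. Since $d_1$ is binomial with
parameters $n$ and $1/2$, it follows that $v_{1,1}^{1/2}x_1\to N(c/4,1)$
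in distribution.
\end{proof}

\end{document}
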